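\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariant projections]{Invariant projections of subnormal and paranormal operators in von Neumann algebras}
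\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonscalar subnormal operator has a nontrivial invariant subspace whose projection belongs to the von Neumann algebra generated by the operator. This settles the relative invariant subspace problem for subnormal operators. For general operators that problem is known to have a negative answer in every type II or type III factor with separable predual.

We reach the same conclusion for hyponormal operators, and more generally for paranormal ones, with one possible exception which we leave open: the operator generates a type III factor, and every continuous function on its spectrum is a uniform limit of rational functions. We also show that in a $\sigma$-finite type III factor, any operator with thick localizable spectrum has a whole interval of invariant projections.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

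The invariant subspace problem is really a question about irreducible operators. As soon as the von Neumann algebra $W^*(T)$ generated by $T \in \B(\h)$ is smaller than $\B(\h)$, its commutant supplies reducing subspaces, and these say more about the representation than about $T$. The question regains its content if we require the projection onto the subspace to lie in a given von Neumann algebra $\M$ containing $T$. Equivalently, the subspace should be invariant for all of $\M'$ as well as for $T$. The aim of this paper is to produce such subspaces for the classical relatives of normal operators.

For $T \in \M$ we write $\spec(T)$ for the spectrum and
$$\Lat_\M(T) = \{p \in \M \mid p = p^* = p^2, \ (1-p)Tp = 0\}$$
for the lattice of \textit{invariant projections}. Projections other than $0$ and $1$ are \textit{nontrivial}. Recall that $T$ is \textit{subnormal} if it has a normal extension, \textit{hyponormal} if $T^*T \geq TT^*$, and \textit{paranormal} if $\|Tu\|^2 \leq \|T^2u\|\|u\|$ for all vectors $u$. Each class contains the one before it. For compact $X \subset \C$, $R(X)$ is the closure in $C(X)$ of the rational functions with poles off $X$.

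The \textit{relative invariant subspace problem} (\cite[Problem 6.2]{Haa}) asks whether $\Lat_\M(T)$ must have a nontrivial element. Haagerup and Schultz (\cite{HS}) showed that it does when $\M$ is a $\text{II}_1$ factor and the Brown measure of $T$ is not a point mass. Some hypothesis on $T$ is necessary. Counterexamples in the hyperfinite $\text{II}_1$ factor appeared this year (\cite{OAI}), and Chan has since found them in all types other than I.

\begin{theorem} \label{T:chan} $($\cite[Theorem 1.1]{Chan}$)$
Every factor $\M$ of type II or III with separable predual contains an operator $T$ with $\Lat_\M(T) = \{0,1\}$.
\end{theorem}

So one would like to know which existence theorems for $\B(\h)$ survive in other algebras. We are concerned with the following three. The first two are due to Scott Brown, and the third is a recent result of Aznay, Chabbabi, and Zariouh.

\begin{theorem} \label{T:bh}
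An operator $T$ on a Hilbert space of dimension at least two has a nontrivial closed invariant subspace in each of these cases:
\begin{enumerate}
\item $($\cite{B1978}$)$ $T$ is subnormal;
\item $($\cite{B1987}$)$ $T$ is hyponormal and $R(\spec(T)) \neq C(\spec(T))$;
\item $($\cite[Theorem 1]{ACZ}$)$ $T$ is paranormal.
\end{enumerate}
\end{theorem}

The Haagerup--Schultz theorem is of no help in relativizing these statements, because a hyponormal operator in a finite algebra is already normal. The difficulty lies in factors of types $\text{II}_\infty$ and III. These do occur: every properly infinite von Neumann algebra with separable predual has a hyponormal generator (\cite{W}).

Our main result is

\begin{theorem} \label{T:main}
Let $T$ be a paranormal operator in a von Neumann algebra $\M \neq \C 1$. Then $T$ has a nontrivial invariant projection in $\M$ in each of these cases:
\begin{enumerate}
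\item $\M$ is not a type III factor;
\item $R(\spec(T)) \neq C(\spec(T))$, as happens when $\spec(T)$ has interior;
\item $T$ is subnormal.
\end{enumerate}
\end{theorem}

In particular, \textit{every nonscalar subnormal operator $T$ has a nontrivial invariant projection in $W^*(T)$}. As far as we know, this was previously available only for special subnormal operators, such as those generating a type I algebra or those known to have hyperinvariant subspaces (see Section \ref{S:rel}). Both theorems of Brown thus hold in all von Neumann algebras. For Theorem \ref{T:bh}(3) we fall short in one case, which is recorded as Problem \ref{P:open}.

Types II and III call for different arguments. In type II we run the Berger--Shaw trace estimate with a generating projection of very small trace. Type III has no trace, but every nonzero projection is infinite. A single vector with small local spectrum can therefore be traded for infinitely many orthogonal copies of the whole Hilbert space, all compatible with $\M'$. This gives enough room for a Scott Brown iteration in which scalar functions are replaced by functions with values in $\M'$. Paranormality plays no part in that step, whose outcome we state separately. The terminology is explained in Section \ref{S:back}.

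\begin{theorem} \label{T:loc}
Let $T$ be any operator in a $\sigma$-finite type III factor $\M$. If the localizable spectrum of $T$ or of $T^*$ is thick, then there are distinct projections $q \leq p$ in $\M$ such that every projection of $\M$ between $q$ and $p$ belongs to $\Lat_\M(T)$.
\end{theorem}

Section \ref{S:back} collects definitions and two lemmas on paranormal operators. Theorem \ref{T:loc} is proved in Section \ref{S:loc}, and Theorem \ref{T:main} in Section \ref{S:proof}. We draw some consequences in Section \ref{S:cor} and close by discussing related work and the remaining case.

\section{Background} \label{S:back}

We use the standard facts about von Neumann algebras in \cite{T}, and write $p^\perp$ for $1-p$. Inner products are linear in the first variable, and $B_r(\lambda)$ is the open disk with center $\lambda$ and radius $r$.

\begin{definition}
A subset $D$ of a nonempty bounded open set $G \subset \C$ is \textbf{dominating} in $G$ if $\sup_D |f| = \sup_G |f|$ for all $f \in H^\infty(G)$. A set $X \subseteq \C$ is \textbf{thick} if $X \cap G$ is dominating in $G$ for some such $G$.
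\end{definition}

Thickness passes to larger sets and to complex conjugates. It is also unaffected by deleting the origin. Indeed, let $D$ be dominating in $G$, and let $f \in H^\infty(G)$ satisfy $|f| \leq 1$ on $D \setminus \{0\}$. The functions $zf(z)^n$ are then uniformly bounded on $G$, which forces $|f| \leq 1$ on $G \setminus \{0\}$ and hence on $G$.

\begin{theorem} \label{T:thick} $($\cite{B1987}; see also \cite[Lemma 2.15]{JJW}$)$
A compact set $X \subset \C$ with $R(X) \neq C(X)$ is thick.
\end{theorem}

\begin{definition}(\cite{Pr,EP})
The \textbf{localizable spectrum} of $T \in \B(\h)$ consists of the $\lambda \in \C$ with the following property: for every $r > 0$ there is a vector $y \neq 0$ such that
$$\limsup_{k \to \infty} \|(T - \lambda)^k y\|^{1/k} \leq r.$$
We write $\Lambda(T)$ for the set obtained by using $(T-\lambda)^*$ in place of $T - \lambda$. This is the complex conjugate of the localizable spectrum of $T^*$.
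\end{definition}

Now we turn to paranormality. As Ando observed (\cite{An}), taking a discriminant shows that $T$ is paranormal if and only if
\begin{equation} \label{E:ando}
s^2 - 2st\, T^*T + t^2\, T^{*2}T^2 \geq 0, \qquad \forall s,t \in \R.
\end{equation}
In particular the property does not depend on the representation.

The decomposition in the next lemma comes from \cite[Lemma 2]{ACZ}, where it is obtained in $\B(\h)$ from the Hahn--Banach theorem. We need the pieces to lie in $\M$, so we use instead the Schur complement approach to the operator Fej\'er--Riesz theorem (cf. \cite{Dr}).

\begin{lemma} \label{T:decomp}
Let $T$ be paranormal in a von Neumann algebra $\M$. There are $K, E \in \M$, with $E \geq 0$, such that $S = T + K$ satisfies
\begin{equation} \label{E:decomp}
S^*S - SS^* = K^*K + E.
\end{equation}
\end{lemma}

\begin{proof}
Let $\M$ act on $\h$, and put
$$A = T^*T, \quad B = T^{*2}T^2, \quad C_0 = \frac{1+B}{2}, \quad C_1 = \frac{1-B}{4} + \frac{iA}{2}.$$
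With $w = s + it$, \eqref{E:ando} reads
\begin{equation} \label{E:trig}
s^2 - 2stA + t^2B = |w|^2 C_0 + w^2 C_1 + \bar{w}^2 C_1^* \geq 0.
\end{equation}
So $C_0 + \zeta C_1 + \bar{\zeta} C_1^* \geq 0$ for $|\zeta| = 1$. For a finitely supported sequence $f = (f_k)_{k \geq 0}$ in $\h$, test this against $\sum f_k \zeta^k$ and integrate over the circle to get
$$\beta(f) := \sum_k \langle C_0 f_k, f_k \rangle + 2 \re \sum_k \langle C_1 f_k, f_{k+1} \rangle \geq 0.$$

The function $u \mapsto \inf \{\beta(f) \mid f_0 = u\}$ is a positive quadratic form, being the square of a quotient of a Hilbertian seminorm. It is at most $\langle C_0 u, u \rangle$, and it is invariant under the unitaries of $\M'$. Thus it equals $\langle Zu, u \rangle$ for some $Z \in \M$. By considering sequences which begin with $u,v$, we see that
$$\Gamma(u,v) := \langle (C_0 - Z)u, u \rangle + 2 \re \langle C_1 u, v \rangle + \langle Zv, v \rangle \geq 0.$$
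The form $(u_1, u_2) \mapsto \Gamma(u_1 + iu_2, u_1 - iu_2)$ is therefore given by a positive $2 \times 2$ matrix over $\M$. Its value at $(su, tu)$ is $\Gamma(wu, \bar{w}u)$, so by \eqref{E:trig} the matrix has the shape
$$\begin{pmatrix} 1 & -W \\ -W^* & B \end{pmatrix}, \qquad W + W^* = 2A.$$
Positivity at $(Wu, u)$ gives $W^*W \leq B$. Hence $W = VT^2$ for a contraction $V \in \M$.

Set $S = (VT)^*$ and $K = S - T$. Then $K^*T + T^*K = W + W^* - 2A = 0$, so $S^*S = T^*T + K^*K$. Finally $E = T^*T - SS^* = T^*(1 - V^*V)T$ is positive.
\end{proof}

The second lemma is a local form of Bishop's property $(\beta)$. For hyponormal operators this goes back to Putinar (\cite{Pu}), whose idea of recovering a holomorphic function $F$ from $(T-z)^*F(z)$ we adapt. Property $(\beta)$ for paranormal operators is the subject of \cite{UT}; we give a direct proof of what we need.

\begin{lemma} \label{T:beta}
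Let $T \in \B(\h)$ be paranormal, and let $\Delta$ be a closed disk with center $\lambda$ and radius $R$, where $0 < R < |\lambda|$. There is a constant $c$ such that
$$\|F(\lambda)\| \leq c \max_{z \in \Delta} \|(T-z)F(z)\|$$
for every $\h$-valued function $F$ holomorphic near $\Delta$.
\end{lemma}

\begin{proof}
The constants $c_j$ below depend only on $T$ and $\Delta$. By \eqref{E:ando} the operator $\Theta_z = T^{*2}T^2 - 2|z|^2 T^*T + |z|^4$ is positive, and expanding verifies that
\begin{equation} \label{E:theta}
\Theta_z = z^2 (T-z)^{*2} + \left( T^{*2}(T+z) - 2|z|^2 T^* \right)(T-z).
\end{equation}
Let $z \in \Delta$ and $u \in \h$. Since $\langle (T-z)^{*2}u, u \rangle = \langle u, (T-z)^2 u \rangle$, we obtain
$$\|\Theta_z u\|^2 \leq \|\Theta_z\| \langle \Theta_z u, u \rangle \leq c_1 \|(T-z)u\| \|u\|.$$
As $|z|$ is bounded below on $\Delta$, a second use of \eqref{E:theta} gives
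\begin{equation} \label{E:adjoint}
\|(T-z)^{*2} u\|^2 \leq c_2 \|(T-z)u\| \|u\|.
\end{equation}

Put
$$\gamma = \max_{z \in \Delta} \|(T-z)F(z)\|, \qquad m = \max_{z \in \Delta}\, (R - |z - \lambda|)^4 \|F(z)\|.$$
We may assume $m > 0$. Let the second maximum be attained at $w$, and let $s = (R - |w - \lambda|)/2$. Then $\|F(w)\| = m/(16s^4)$, while $\|F(z)\| \leq m/s^4$ on the circle $z = w + se^{i\theta}$. On this circle
$$e^{2i\theta}(T-z)^{*2} = e^{2i\theta}(T-w)^{*2} - 2se^{i\theta}(T-w)^* + s^2,$$
so the mean value property yields
$$s^2 F(w) = \frac{1}{2\pi} \int_0^{2\pi} e^{2i\theta} (T-z)^{*2} F(z) \, d\theta.$$
By \eqref{E:adjoint}, $s^4 \|F(w)\|^2 \leq c_2 \gamma m/s^4$, which says that $m \leq 256 c_2 \gamma$. It remains to note that $\|F(\lambda)\| \leq m/R^4$.
\end{proof}

\section{Localizable spectrum} \label{S:loc}

We first check that paranormal operators have plenty of localizable spectrum. This is the usual duality argument attached to property $(\beta)$ (cf. \cite{EP}).

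\begin{proposition} \label{T:full}
If $T \in \B(\h)$ is paranormal, then $\spec(T) \setminus \{0\} \subseteq \Lambda(T)$.
\end{proposition}

\begin{proof}
Suppose $0 \neq \lambda \notin \Lambda(T)$. We can choose $0 < r < |\lambda|$ so that the sequence $r^{-k}(T-\lambda)^{*k}y$ is bounded only for $y = 0$. Write $\zeta = (z - \lambda)/r$, and consider multiplication by $T - z = (T - \lambda) - r\zeta$ on the Hardy space of functions $\sum g_k \zeta^k$, where $g_k \in \h$ and $\sum \|g_k\|^2 < \infty$. A function orthogonal to the range satisfies $g_{k+1} = r^{-1}(T-\lambda)^* g_k$ for all $k$, so it is zero. Thus the range is dense.

Given $x \in \h$, take $F_n$ with $(T-z)F_n(z) \to x$ in the Hardy space. The convergence is uniform on the closure of $B_{r/2}(\lambda)$. By Lemma \ref{T:beta} the sequence $F_n(\lambda)$ is Cauchy, and $T - \lambda$ maps its limit to $x$. So $T - \lambda$ is onto and has a bounded right inverse $J$.

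If $(T - \lambda)u = 0$, then $F(z) = \sum (z - \lambda)^k J^k u$ solves $(T-z)F(z) = 0$ near $\lambda$, and Lemma \ref{T:beta} gives $u = 0$. Therefore $\lambda \notin \spec(T)$.
\end{proof}

For the rest of the section $T$ is an arbitrary operator. The next lemma replaces the vectors in the definition of $\Lambda(T)$ by projections in the ambient algebra.

\begin{lemma} \label{T:proj}
Let $T \in \M \subseteq \B(\h)$. Then $\lambda \in \Lambda(T)$ if and only if for every $r > 0$ there is a nonzero projection $e \in \M$ with
\begin{equation} \label{E:proj}
\|(T - \lambda)^{*k} e\| \leq r^k, \qquad \forall k \geq 0.
\end{equation}
In particular, $\Lambda(T)$ is the same in all faithful normal representations of $\M$.
\end{lemma}

\begin{proof}
Sufficiency is clear. For necessity put $N = (T - \lambda)^*$, and choose $y \neq 0$ with $(r/4)^{-k}\|N^k y\| \to 0$. If this sequence is largest at $k = m$, replace $y$ by $N^m y/\|N^m y\|$. Then $y$ is a unit vector with $\|N^k y\| \leq (r/4)^k$ for all $k$.

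Let $h_n = \sum_{k=1}^n r^{-2k} N^{*k}N^k$, so that $\langle h_n y, y \rangle \leq 1/15$. The operators $(1 + h_n)^{-1}$ decrease strongly to a positive contraction $b \in \M$. From $(1+h_n)^{-1} \geq 1 - h_n$ we get $\langle by, y \rangle \geq 14/15$. The spectral projection $e$ of $b$ for $[1/2, 1]$ is therefore nonzero. Since $e \leq 2(1 + h_n)^{-1}$, we have $\|(1+h_n)^{1/2}e\|^2 \leq 2$. This means that $e h_n e \leq e$ for all $n$, and \eqref{E:proj} follows.
\end{proof}

Now we set up the proof of Theorem \ref{T:loc}. Let $\M$ be a $\sigma$-finite type III factor, let $T \in \M$, and assume that $D = \Lambda(T) \cap G$ is dominating in a nonempty bounded open set $G$. Put $\M$ in standard form on $\h$. Every positive normal functional on $\M'$ is then a vector functional, so by polar decomposition every $\omega \in (\M')_*$ can be written as
\begin{equation} \label{E:vector}
\omega(a) = \langle a\xi, \eta \rangle, \qquad \|\xi\|^2 = \|\eta\|^2 = \|\omega\|.
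\end{equation}

Let $H^\infty(G, \M')$ be the Banach space of bounded holomorphic functions $F: G \to \M'$. For $\lambda \in G$ set $\rho_\lambda = \dist(\lambda, \C \setminus G)$, and let $F_k(\lambda)$ be the $k$th Taylor coefficient of $F$ at $\lambda$. Cauchy's estimates say that
\begin{equation} \label{E:cauchy}
\|F_k(\lambda)\| \leq \rho_\lambda^{-k} \|F\|.
\end{equation}
For $\omega \in (\M')_*$, denote by $\delta_\lambda \otimes \omega$ the functional $F \mapsto \omega(F(\lambda))$. Let $\QQ$ be the norm-closed span of all these functionals in the dual of $H^\infty(G, \M')$. By \eqref{E:cauchy}, $\lambda \mapsto \delta_\lambda \otimes \omega$ is a holomorphic map into $\QQ$. So its Taylor coefficients, the functionals $F \mapsto \omega(F_k(\lambda))$, belong to $\QQ$ too.

\begin{lemma} \label{T:hull}
Every $L \in \QQ$ is a norm limit of finite sums $\sum \delta_{\lambda_j} \otimes \omega_j$ with $\lambda_j \in D$ and $\sum \|\omega_j\| \leq \|L\|$.
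\end{lemma}

\begin{proof}
Let $\varphi \in \QQ^*$ satisfy $|\varphi(\delta_\lambda \otimes \omega)| \leq \|\omega\|$ for all $\lambda \in D$ and all $\omega$. By the Hahn--Banach theorem it is enough to show that $\|\varphi\| \leq 1$.

The formula $\omega(F(\lambda)) = \varphi(\delta_\lambda \otimes \omega)$ defines a bounded function $F: G \to \M'$. It is weak* holomorphic, hence holomorphic. Applying the dominance of $D$ to each $\omega \circ F$ gives $\|F\| \leq 1$. By linearity and continuity $\varphi(L) = L(F)$ for all $L \in \QQ$, so $\|\varphi\| \leq 1$.
\end{proof}

We have no $H^\infty(G)$ functional calculus for $T$, but some pairs of vectors still define elements of $\QQ$. For $\lambda \in G$ let
$$\Y_\lambda = \left\{ y \in \h \;\middle|\; \sum_{k \geq 0} \rho_\lambda^{-k} \|(T - \lambda)^{*k} y\| < \infty \right\}.$$
For $x \in \h$ and $y \in \Y_\lambda$ define
\begin{equation} \label{E:pair}
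[x,y]_\lambda(F) = \sum_{k \geq 0} \langle F_k(\lambda) x, (T - \lambda)^{*k} y \rangle.
\end{equation}
By \eqref{E:cauchy} this is a norm convergent series in $\QQ$. Let $\Y$ be the algebraic (external) direct sum of the spaces $\Y_\lambda$. For $\by = (y_\lambda) \in \Y$ put
$$[x, \by] = \sum_\lambda [x, y_\lambda]_\lambda \in \QQ, \qquad \Sigma \by = \sum_\lambda y_\lambda \in \h.$$
The pairing is additive in each variable. If $f$ is a scalar polynomial and $a \in \M'$, Taylor's formula shows that its value on the function $fa: z \mapsto f(z)a$ is
\begin{equation} \label{E:poly}
[x, \by](fa) = \langle f(T) a x, \Sigma \by \rangle.
\end{equation}

\begin{proposition} \label{T:step}
Given $x \in \h$, $\by \in \Y$, $L \in \QQ$, and $\e > 0$, there are $x' \in \h$ and $\by' \in \Y$ such that
$$\left\| [x', \by'] - [x, \by] - L \right\| < \e,$$
$$\|x' - x\|^2 < \|L\| + \e, \qquad \|\Sigma \by' - \Sigma \by\|^2 < \|L\| + \e.$$
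\end{proposition}

\begin{proof}
First suppose $L = \delta_\lambda \otimes \omega$ with $\lambda \in D$, and take $\xi, \eta$ as in \eqref{E:vector}. Fix $0 < \theta < 1$, and let $e$ be given by Lemma \ref{T:proj} for $r = \theta \rho_\lambda$. As $\M$ is a $\sigma$-finite type III factor, $e$ dominates infinitely many orthogonal projections equivalent to 1. So there are isometries $v_n \in \M$ with mutually orthogonal ranges under $e$. They satisfy
\begin{equation} \label{E:vn}
v_n^* \to 0 \text{ strongly}, \qquad \|(T - \lambda)^{*k} v_n\| \leq (\theta \rho_\lambda)^k.
\end{equation}
In particular $v_n \eta \in \Y_\lambda$. We make three estimates. Each one uses \eqref{E:cauchy} and the fact that the Taylor coefficients of $F$ commute with $v_n$, $v_n^*$, and $T$.

The term $k = 0$ of $[v_n\xi, v_n\eta]_\lambda(F)$ is exactly $\omega(F(\lambda))$, so
\begin{equation} \label{E:diag}
\left\| [v_n \xi, v_n \eta]_\lambda - \delta_\lambda \otimes \omega \right\| \leq \frac{\theta}{1 - \theta} \|\omega\|.
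\end{equation}
For any $\mu \in G$ and $y \in \Y_\mu$, dominated convergence gives
\begin{equation} \label{E:cross1}
\left\| [v_n \xi, y]_\mu \right\| \leq \|\xi\| \sum_k \rho_\mu^{-k} \|v_n^* (T - \mu)^{*k} y\| \to 0.
\end{equation}
Likewise
\begin{equation} \label{E:cross2}
\left\| [x, v_n \eta]_\lambda \right\| \leq \|\eta\| \sum_k \rho_\lambda^{-k} \|v_n^* (T - \lambda)^k x\| \to 0,
\end{equation}
since by \eqref{E:vn} the $k$th summand tends to zero and is at most $\theta^k \|x\|$.

Let $x' = x + v_n \xi$, and let $\by'$ be $\by$ with $v_n \eta$ added to its $\lambda$-component. By \eqref{E:diag}, \eqref{E:cross1}, and \eqref{E:cross2}, these work if we take $\theta$ small and then $n$ sufficiently large.

For general $L$, use Lemma \ref{T:hull} to approximate it within $\e/2$ by $\sum_{j=1}^m \delta_{\lambda_j} \otimes \omega_j$. Apply the construction above to the $m$ terms one after another, each time with error less than $\e/(2m)$. Because $v_n \xi \to 0$ weakly,
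$$\|u + v_n \xi\|^2 \to \|u\|^2 + \|\omega\|, \qquad \forall u \in \h,$$
and the same holds for $\eta$. So by taking $n$ large at each stage, we can keep the squared norm of each total increment below $\sum \|\omega_j\| + \e \leq \|L\| + \e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
The map $p \mapsto p^\perp$ exchanges $\Lat_\M(T)$ and $\Lat_\M(T^*)$. So we may assume that $\Lambda(T)$ is thick, and use the notation above.

Fix $\mu \in G$ and a normal state $\omega$ on $\M'$. Starting from $x_0 = 0$ and $\by_0 = 0$, apply Proposition \ref{T:step} repeatedly, with $L = \delta_\mu \otimes \omega - [x_j, \by_j]$ and $\e = 4^{-j-1}$. This produces $x_j \in \h$ and $\by_j \in \Y$ with
$$\left\| \delta_\mu \otimes \omega - [x_j, \by_j] \right\| \leq 4^{-j},$$
$$\|x_{j+1} - x_j\|^2 \leq 2 \cdot 4^{-j}, \qquad \|\Sigma \by_{j+1} - \Sigma \by_j\|^2 \leq 2 \cdot 4^{-j}.$$
Let $x = \lim x_j$ and $y = \lim \Sigma \by_j$. By \eqref{E:poly},
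\begin{equation} \label{E:factor}
\langle f(T) a x, y \rangle = f(\mu)\omega(a), \qquad f \in \C[z], \ a \in \M'.
\end{equation}

Let $p$ be the projection onto the closed span of all the vectors $f(T)ax$. Define $q$ in the same way, using only polynomials with $f(\mu) = 0$. Both subspaces are invariant under $\M'$, so $p$ and $q$ belong to $\M$. By \eqref{E:factor}, $y \perp q\h$ while $\langle x, y \rangle = 1$. Thus $q \leq p$ and $q \neq p$. Finally, for any projection $e$ between them,
\begin{equation*}
(T - \mu) e\h \subseteq (T - \mu) p\h \subseteq q\h \subseteq e\h. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{T:main}} \label{S:proof}

If $T$ is scalar, any nontrivial projection of $\M$ will do. If $T$ is normal and not scalar, it has a nontrivial spectral projection. So we assume throughout this section that $T$ is not normal, and treat the three cases in order.

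\smallskip

\textit{Proof of (1):} Central projections are invariant, so we may suppose that $\M$ is a factor. If it has type I, the conclusion is Theorem \ref{T:bh}(3). Let $\M$ then be a type II factor with faithful normal semifinite trace $\tau$, and write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the associated norms.

Take $S$, $K$, and $E$ from Lemma \ref{T:decomp}. Since $T$ is not normal, $K$ and $E$ are not both zero, and
\begin{equation} \label{E:alpha}
\alpha := \tau(E) + \tau(K^*K) \in (0, +\infty].
\end{equation}

Let $e \in \M$ be a nonzero projection of finite trace, and let $p_n$ be the supremum of the range projections of $e, Te, \dots, T^n e$. Each of these range projections is subequivalent to $e$, so
$$\tau(p_n) < \infty, \qquad \tau(p_{n+1} - p_n) \leq \tau(e).$$
The $p_n$ increase to a projection $p \in \Lat_\M(T)$ with $p \geq e$. From $p_n^\perp T p_n = (p_{n+1} - p_n)Tp_n$ we get
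\begin{equation} \label{E:corner}
\|p_n^\perp T p_n\|_2^2 \leq \|T\|^2 \tau(e), \qquad \|p_n^\perp T p_n\|_1 \leq \|T\| \tau(e).
\end{equation}

Now we follow the trace computation in \cite[Lemma 2]{ACZ}, a descendant of Voiculescu's approach (\cite{V}) to the Berger--Shaw theorem (\cite{BS}). Compress \eqref{E:decomp} by $p_n$ and take the trace. All terms are finite, and
\begin{align*}
\tau(p_n E p_n) + \|K p_n\|_2^2 &= \|S p_n\|_2^2 - \|p_n S\|_2^2 \\
&= \|p_n^\perp S p_n\|_2^2 - \|p_n S p_n^\perp\|_2^2 \\
&\leq \|p_n^\perp T p_n\|_2^2 + 2\|K\| \|p_n^\perp T p_n\|_1 + \|p_n^\perp K p_n\|_2^2.
\end{align*}
Subtract the last term from both sides and use \eqref{E:corner}:
\begin{equation} \label{E:bs}
\tau(p_n E p_n) + \|p_n K p_n\|_2^2 \leq c\, \tau(e), \qquad c = \|T\|^2 + 2\|K\|\|T\|.
\end{equation}

If $p = 1$, the bounded sequence of positive operators $p_n E p_n + p_n K^* p_n K p_n$ converges strongly to $E + K^*K$. The lower semicontinuity of $\tau$ then turns \eqref{E:bs} into $\alpha \leq c\,\tau(e)$. But $c$ does not depend on $e$, and a type II factor has nonzero projections of arbitrarily small trace. By \eqref{E:alpha} we can choose $e$ with $c\,\tau(e) < \alpha$, and then $p$ is nontrivial.

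\smallskip

\textit{Proof of (2):} Put $\NN = W^*(T) \neq \C 1$. It suffices to find a nontrivial invariant projection in $\NN$, and by (1) we may assume that $\NN$ is a type III factor. A singly generated factor acts faithfully on each of its nonzero cyclic subspaces, and these are separable. So $\NN$ is $\sigma$-finite.

By Theorem \ref{T:thick}, $\spec(T)$ is thick, and therefore so is $\spec(T) \setminus \{0\}$. By Proposition \ref{T:full}, $\Lambda(T)$ is thick. Now apply Theorem \ref{T:loc} in $\NN$.

\smallskip

\textit{Proof of (3):} Let $T$ act on $\h$, and let $N$ be its minimal normal extension. Recall that $\spec(N) \subseteq \spec(T)$, and that $f(N)$ extends $f(T)$ for every rational function $f$ with poles off $\spec(T)$ (\cite[Chapter II]{Co}). If $R(\spec(T)) = C(\spec(T))$, then $N^*$ is a norm limit of such operators $f(N)$. So $\h$ reduces $N$ and $T$ is normal, contrary to our assumption. Thus $R(\spec(T)) \neq C(\spec(T))$, and (2) applies. \qed

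\begin{remark}
Theorem \ref{T:bh}(3) was invoked only for type I factors, and cases (2) and (3) do not depend on it. In those cases we have shown that $\Lambda(T)$ is thick. So in type I one may quote instead Prunaru's theorem (\cite{Pr}) that a Hilbert space operator with thick localizable spectrum has a nontrivial invariant subspace.
\end{remark}

\section{Some corollaries} \label{S:cor}

Theorem \ref{T:main}(3) can be phrased with no mention of von Neumann algebras.

\begin{corollary} \label{T:fuglede}
A nonscalar subnormal operator $T$ has a nontrivial closed invariant subspace which reduces every normal operator commuting with $T$.
\end{corollary}

\begin{proof}
By Fuglede's theorem those normal operators belong to $W^*(T)'$. Apply Theorem \ref{T:main}(3) with $\M = W^*(T)$.
\end{proof}

The theorem can also be applied inside any invariant subspace that it produces.

\begin{corollary} \label{T:minimal}
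Let $T \in \M$. Assume that $T$ is subnormal, or that $T$ is paranormal and $\M$ is semifinite. Then every minimal nonzero element of $\Lat_\M(T)$ is a minimal projection of $\M$.
\end{corollary}

\begin{proof}
For $p \in \Lat_\M(T)$, the restriction $Tp \in p\M p$ inherits the hypothesis, and its invariant projections are invariant for $T$. If $p$ is minimal in $\Lat_\M(T)$, Theorem \ref{T:main} forces $p \M p = \C p$.
\end{proof}

When $W^*(T)$ is not a factor, Theorem \ref{T:main} holds for the uninteresting reason that there are central projections. But it implies a statement which has content in that case too.

\begin{corollary} \label{T:reductive}
Assume that $T$ is subnormal, or that $T$ is paranormal and $W^*(T)$ is semifinite. If every invariant projection of $T$ in $W^*(T)$ commutes with $T$, then $T$ is normal.
\end{corollary}

\begin{proof}
Suppose $(T^*T - TT^*)u \neq 0$ for some vector $u$. Restriction to the closure of $W^*(T)u$ amounts to passing to a central summand of $W^*(T)$, so we may assume that the Hilbert space is separable. Take the central decomposition (\cite[Section IV.8]{T})
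$$T = \int^\oplus T_t, \qquad W^*(T) = \int^\oplus W^*(T_t).$$
Almost every $T_t$ inherits the hypothesis. For paranormality use \eqref{E:ando}; for subnormality use the Halmos--Bram criterion, which is the positivity of a sequence of operator matrices (\cite[Chapter II]{Co}); for semifiniteness see \cite[Section V.6]{T}.

There is a Borel set of positive measure on which the $T_t$ are not normal and act on one Hilbert space. After discarding a null set, we may take $t \mapsto T_t$ to be Borel, along with a sequence of fields generating the commutants $W^*(T_t)'$. The pairs $(t,p)$ for which $p$ is a nontrivial invariant projection of $T_t$ in $W^*(T_t)$ then form a Borel set. Its sections are nonempty by Theorem \ref{T:main}, so von Neumann's selection theorem provides a measurable choice $p_t$. Extending it by zero gives an invariant projection of $T$ in $W^*(T)$ which is not central, and which therefore does not commute with $T$.
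\end{proof}

The localizable spectrum is carried along by intertwiners, even when these have nothing to do with the ambient algebra.

\begin{corollary} \label{T:intertwine}
Let $T$ belong to a $\sigma$-finite type III factor $\M \subseteq \B(\h)$. Suppose $XT = AX$, where $A$ is a paranormal operator with thick spectrum on some Hilbert space $\h_1$, and $X: \h \to \h_1$ is bounded with dense range. Then $T$ has a nontrivial invariant projection in $\M$.
\end{corollary}

\begin{proof}
The operator $X^*$ is injective, and $(T - \lambda)^{*k}X^* = X^*(A - \lambda)^{*k}$. So $\Lambda(T) \supseteq \Lambda(A)$, and the latter is thick by Proposition \ref{T:full}. Apply Theorem \ref{T:loc}.
\end{proof}

\section{Related work and the remaining case} \label{S:rel}

\subsection{Hyperinvariant subspaces}
A subspace is \textit{hyperinvariant} for $T$ if it is invariant for every operator commuting with $T$. Its projection then lies in $W^*(T)$, so the relative problem is intermediate between the invariant and hyperinvariant subspace problems. Hyperinvariant subspaces of subnormal operators have been found under additional hypotheses, for example by Thomson for rationally cyclic operators (\cite{Th}), and by Gamal' for nonscalar contractions whose powers do not tend strongly to zero (\cite{G}). Corollary \ref{T:fuglede} needs no additional hypothesis, but it handles only the normal operators in the commutant. We do not claim that our subspaces are hyperinvariant.

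\subsection{The Scott Brown technique}
The outline of Section \ref{S:loc} is the one introduced in \cite{B1978,B1987}: approximate a functional by point evaluations, make the cross terms vanish, and iterate. The use of the localizable spectrum is due to Prunaru (\cite{Pr}) and Eschmeier and Prunaru (\cite{EP}), and Theorem \ref{T:loc} is a type III counterpart of their result. In those papers the functionals act on scalar functions, and the resulting subspace need not be invariant for $\M'$. Here all estimates have to be uniform over the unit ball of $H^\infty(G, \M')$. That is the purpose of Lemma \ref{T:proj} and the isometries $v_n$.

\subsection{Thin spectrum in type III}
The proof of Theorem \ref{T:bh}(3) in \cite{ACZ} starts from a cyclic vector, which leads to a trace class self-commutator. Our proof of Theorem \ref{T:main}(1) also rests on a trace. We have found no substitute in type III, where our argument needs a dominating set. Theorem \ref{T:main} reduces the relative invariant subspace problem for paranormal operators to the following question, which we cannot answer even for hyponormal operators.

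\begin{problem} \label{P:open}
Let $T$ be a paranormal operator which generates a type III factor and satisfies $R(\spec(T)) = C(\spec(T))$. Must $T$ have a nontrivial invariant projection in $W^*(T)$?
\end{problem}

\end{document}
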